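\documentclass[11pt,notitlepage,twoside]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newenvironment{pf}{\noindent{\bf Proof.}\enspace}{\hfill$\Box$\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.}\enspace}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\textbf{A Short Proof of Nonexistence for a Yamabe Type Problem
on Three Dimensional Thin Annuli}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent
{\bf ABSTRACT.-} Let $A_\e\subset\R^3$ be the layer of thickness $\e$ around a
smooth closed surface, and let $(P_\e)$ be the problem $-\Delta u=u^5$, $u>0$ in
$A_\e$, $u=0$ on $\partial A_\e$. Ben Ayed, El Mehdi, Hammami and Ould Ahmedou
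proved that the energy of its solutions cannot stay bounded as $\e\to0$. We
derive their theorem directly from Green's formula, Pohozaev's identity and
Sobolev's inequality, with no blow up analysis. The argument also shows that
the energy is at least a constant multiple of $\e^{-1/2}$.
\par}

\section{Introduction}

This paper concerns the critical Dirichlet problem
$$
(P_\Omega)\quad
\left\{
\begin{array}{rcll}
-\Delta u&=&u^5,\quad u>0&\mbox{ in }\Omega,\\
u&=&0&\mbox{ on }\partial\Omega,
\end{array}
\right.
$$
on a smooth bounded domain $\Omega\subset\R^3$. It is a problem of Yamabe type:
a solution gives a metric $u^4dx^2$ of constant scalar curvature.

Solvability depends on the shape of $\Omega$. Pohozaev's identity \cite{P}
excludes solutions on starshaped domains, while Bahri and Coron \cite{BC} found
a solution whenever $\Omega$ has nontrivial $\mathbb{Z}/2\mathbb{Z}$ homology in
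some positive degree. Annuli belong to the second class, so for them the
question is how much energy a solution must have.

Let $S_1\subset\R^3$ be a smooth, closed, connected, embedded surface, with
outward unit normal $n_b$ at $b\in S_1$. For small $\e>0$, the set
$$
A_\e=\{b+tn_b:\ b\in S_1,\ 0<t<\e\}
$$
is a smooth domain bounded by $S_1$ and $S_2=\{b+\e n_b:\ b\in S_1\}$. We write
$(P_\e)$ for $(P_{A_\e})$, and we prove the following result.

\begin{thm}\label{t:11}
There are constants $\e_1,c_1>0$, depending only on $S_1$, such that for
$\e<\e_1$ every solution $u$ of $(P_\e)$ satisfies
$$
\int_{A_\e}|\n u|^2\ \geq\ c_1\,\e^{-1/2}.
$$
In particular, if $C>0$ and $\e<\e_0:=\min\{\e_1,(c_1/C)^2\}$, then $(P_\e)$ has
no solution with $\int_{A_\e}|\n u|^2\leq C$.
\end{thm}

When $S_1$ is a radial graph $r=f(\theta_1,\theta_2)$, the last assertion is the
main theorem of Ben Ayed, El Mehdi, Hammami and Ould Ahmedou \cite{BEHO}; its
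analogue in dimensions $n\geq4$ had been obtained in \cite{BEH}. The proof in
\cite{BEHO} decomposes a solution into bubbles and expands the gradient of the
Euler functional around their sum. This yields conditions on the least
eigenvalue of a matrix of Green's functions, which a theorem of \cite{BEH} rules
out. Ben Ayed, El Mehdi, Ould Ahmedou and Pacella \cite{BEOP} later showed, for
all $n\geq3$, that both the energy and the Morse index tend to infinity. They too
use a blow up analysis, with regular and singular limit profiles, together with
a Liouville theorem on a strip. We use no result from these three papers, and
we have not found the rate $\e^{-1/2}$ in the literature.

Our proof compares $u$ with its normal derivative $u_\nu$ in two ways. If $E$
denotes the energy of $u$, then
\begin{equation}\label{e:two}
\int_{A_\e}u^2\leq c\,\e^3\int_{\partial A_\e}u_\nu^2
\qquad\mbox{and}\qquad
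\e^2\int_{\partial A_\e}u_\nu^2\leq c\,E^2\int_{A_\e}u^2 .
\end{equation}
Together these give $1\leq c\,\e E^2$, which is the theorem. The first inequality
holds for all positive superharmonic functions vanishing on the boundary, and
comes from Green's formula. The second holds because $A_\e$ is starshaped at the
scale $\sqrt\e$: we apply Pohozaev's identity in balls of that size, cutting it
off in spherical shells that carry little energy. Since both sides are quadratic
in $u$, we never need to know where, or how fast, $u$ concentrates.

The tools are classical. The first inequality is a quantitative Hopf lemma, akin
to the Morel--Oswald inequality (see Brezis and Cabr\'e \cite{BrC}) and to
Sirakov's boundary weak Harnack inequality \cite{Si}. Truncated Pohozaev
identities were used in unbounded domains by Esteban and Lions \cite{EL}, and
were combined with Morse index information by Bahri and Lions \cite{BL} and
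Farina \cite{F}. Absorbing a potential that is small in $L^{3/2}$ is the device
of Brezis and Kato \cite{BK}, and choosing shells of small energy by counting is
standard. The forms of these arguments that we need are proved below.

Section 2 fixes the notation. The two inequalities \eqref{e:two} are established
in Sections 3 and 4 respectively. Section 5 checks three elementary geometric
properties of $A_\e$.

\section{Notation}

The letter $c$ stands for positive constants that depend only on $S_1$. We write
$B(x,r)$ for open balls, $\sigma$ for surface measure, $\nu$ for the outward unit
normal of $A_\e$, and $u_\nu=\n u\cdot\nu$. Solutions are classical and smooth on
$\overline A_\e$; for weak solutions in $H^1_0(A_\e)$ this follows from \cite{BK}
and standard elliptic regularity. We extend them by zero outside $A_\e$.
Sobolev's inequality is written as
\begin{equation}\label{e:sob}
S\Bigl(\int_{\R^3}w^6\Bigr)^{1/3}\leq\int_{\R^3}|\n w|^2,\qquad w\in H^1(\R^3).
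\end{equation}

Since $S_1$ is smooth and compact, there is $K\geq1$ such that
\begin{equation}\label{e:K}
|n_a-n_b|\leq K|a-b|,\qquad |(a-b)\cdot n_b|\leq K|a-b|^2\qquad(a,b\in S_1).
\end{equation}
Fix $\e_1\leq1/(288K)$ smaller than the radius of a tubular neighborhood of
$S_1$. From now on $\e<\e_1$, and we put
$$
R=\Bigl(\frac{\e}{72K}\Bigr)^{1/2},\qquad
\bar a=a+\frac\e2\,n_a\quad(a\in S_1).
$$
Thus $2\e\leq R\leq1/2$. The following facts are verified in the Appendix.

\begin{lem}\label{l:geo}
\mbox{}
\begin{itemize}
\item[(a)] $\sigma(\partial A_\e\cap B(x,r))\leq c\,r^2$ for all $x\in\R^3$ and
$r>0$.
\item[(b)] $\sigma(S_1\cap B(x,r))\geq c^{-1}r^2$ for all $x\in\overline A_\e$
and $2\e\leq r\leq1$.
\item[(c)] $(x-\bar a)\cdot\nu(x)\geq\e/4$ for all $a\in S_1$ and
$x\in\partial A_\e\cap B(a,2R)$.
\end{itemize}
\end{lem}

By Fubini's theorem, (a) and (b) imply that every finite positive measure $\mu$
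on $\overline A_\e$ satisfies
\begin{equation}\label{e:av}
c^{-1}r^2\mu(\overline A_\e)\leq\int_{S_1}\mu(B(a,r))\,d\sigma(a)
\leq c\,r^2\mu(\overline A_\e)\qquad(2\e\leq r\leq1).
\end{equation}

\section{Boundary behavior of positive superharmonic functions}

Here we prove the first inequality in \eqref{e:two}. The energy plays no role.

\begin{thm}\label{t:31}
Let $u\in C^2(\overline A_\e)$ satisfy $u\geq0$ and $-\Delta u\geq0$ in $A_\e$,
and $u=0$ on $\partial A_\e$. Then
$$
\int_{A_\e}u^2\leq c\,\e^3\int_{\partial A_\e}u_\nu^2 .
$$
\end{thm}

We use the fundamental solution of $-\Delta+\e^{-2}$ in $\R^3$,
$$
Y(x)=\frac{e^{-|x|/\e}}{4\pi|x|}.
$$

\begin{lem}\label{l:Y}
For all $a\in\R^3$ and $y\neq a$,
$$
{\rm(i)}\quad\int_{\partial A_\e}Y(a-x)\,d\sigma(x)\leq c\,\e,
\qquad\quad
{\rm(ii)}\quad\|Y(\cdot-y)\|_{L^2(B(a,2\e))}\leq c\,\e^{3/2}\,Y(a-y).
$$
\end{lem}

\begin{pf}
Write $Y(x)=k(|x|)$. By Lemma \ref{l:geo}(a), the integral in (i) is
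$$
\int_0^\infty\sigma(\partial A_\e\cap B(a,r))\,|k'(r)|\,dr
\leq c\int_0^\infty\Bigl(1+\frac r\e\Bigr)e^{-r/\e}\,dr\leq c\,\e .
$$
If $|a-y|\geq4\e$ and $x\in B(a,2\e)$, then $|x-y|\geq|a-y|-2\e\geq|a-y|/2$.
Hence $Y(x-y)\leq2e^2\,Y(a-y)$, which gives (ii). If $|a-y|<4\e$, then (ii)
follows from $\|Y\|_{L^2(\R^3)}^2=\e/(8\pi)$ and $Y(a-y)\geq e^{-4}/(16\pi\e)$.
\end{pf}

\begin{pfn}{Theorem \ref{t:31}}
Let $F=-\Delta u+\e^{-2}u\geq0$. As $u$ vanishes on the boundary, Green's
representation formula reads
\begin{equation}\label{e:green}
u(x)=V(x)+\int_{\partial A_\e}Y(x-y)\,u_\nu(y)\,d\sigma(y),
\qquad V(x):=\int_{A_\e}Y(x-y)F(y)\,dy .
\end{equation}
It holds for all $x\in\overline A_\e$, because volume and single layer potentials
with bounded densities are continuous. Now $u_\nu\leq0$, and $u(a)=0$ for
$a\in S_1$. Therefore \eqref{e:green} gives
$$
0\leq u\leq V\quad\mbox{in }A_\e,\qquad\quad
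V(a)=\int_{\partial A_\e}Y(a-y)\,|u_\nu(y)|\,d\sigma(y)\quad\mbox{for }a\in S_1 .
$$
Since $F\geq0$, Minkowski's integral inequality and Lemma \ref{l:Y}(ii) yield
$\|V\|_{L^2(B(a,2\e))}\leq c\,\e^{3/2}V(a)$. Using the Cauchy--Schwarz inequality
and Lemma \ref{l:Y}(i), we get for every $a\in S_1$
$$
\int_{B(a,2\e)}u^2\leq c\,\e^3V(a)^2
\leq c\,\e^4\int_{\partial A_\e}Y(a-y)\,u_\nu(y)^2\,d\sigma(y).
$$
Integrate over $a\in S_1$, applying \eqref{e:av} on the left and Lemma
\ref{l:Y}(i) on the right. The result is
$\e^2\int_{A_\e}u^2\leq c\,\e^5\int_{\partial A_\e}u_\nu^2$.
\end{pfn}

\section{Proof of Theorem \ref{t:11}}

Let $u$ solve $(P_\e)$, and set
$$
E=\int_{A_\e}|\n u|^2=\int_{A_\e}u^6,\qquad\gamma=(S/2)^{3/2}.
$$
By \eqref{e:sob} we have $E\geq S^{3/2}>\gamma$, so we can choose an integer $N$
with
\begin{equation}\label{e:N}
2E/\gamma\leq N\leq3E/\gamma .
\end{equation}
Let $h=R/N$. Given $a\in S_1$, consider the $N$ disjoint shells
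$$
D_j=\{x\in\R^3:\ jh<|x-a|<(j+1)h\},\qquad N\leq j<2N,
$$
which lie in $B(a,2R)\setminus B(a,R)$. Let $\zeta_j(x)=|\sin(\pi|x-a|/h)|$ in
$D_j$ and $\zeta_j=0$ elsewhere. This function is Lipschitz, with
$|\n\zeta_j|\leq\pi/h$. We call the index $j$ \emph{good} if
\begin{equation}\label{e:good}
\int_{A_\e}\zeta_j^2u^6\leq\frac12\int_{A_\e}|\n(\zeta_ju)|^2 .
\end{equation}

\begin{lem}\label{l:good}
For every $a\in S_1$, at least $N/2$ indices are good.
\end{lem}

\begin{pf}
By H\"older's inequality and \eqref{e:sob},
$$
\int_{A_\e}\zeta_j^2u^6\leq
S^{-1}\Bigl(\int_{D_j}u^6\Bigr)^{2/3}\int_{A_\e}|\n(\zeta_ju)|^2 .
$$
So $j$ is good unless $\int_{D_j}u^6>\gamma$, and this can happen for at most
$E/\gamma\leq N/2$ indices.
\end{pf}

Each good shell controls the normal derivative on the part of the boundary that
it surrounds.

\begin{pro}\label{p:poh}
If $j$ is good, then
$$
\e^2\int_{\partial A_\e\cap B(a,R)}u_\nu^2\leq c\,N^3\int_{D_j}u^2 .
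$$
\end{pro}

\begin{pf}
Write $\zeta=\zeta_j$. Testing the equation with $\zeta^2u$ gives
$$
\int_{A_\e}|\n(\zeta u)|^2=\int_{A_\e}\zeta^2u^6+\int_{A_\e}u^2|\n\zeta|^2 .
$$
By \eqref{e:good}, the left side is at most $2\int_{A_\e}u^2|\n\zeta|^2$. Using
$\zeta\n u=\n(\zeta u)-u\n\zeta$ and \eqref{e:good} once more, we obtain
\begin{equation}\label{e:cac}
\int_{A_\e}\zeta^2\bigl(|\n u|^2+u^6\bigr)\leq\frac c{h^2}\int_{D_j}u^2 .
\end{equation}

Next put $z=x-\bar a$ and consider Pohozaev's vector field
$$
X=\Bigl(z\cdot\n u+\frac u2\Bigr)\n u-\Bigl(\frac{|\n u|^2}2-\frac{u^6}6\Bigr)z .
$$
In $A_\e$ we have ${\rm div}\,X=(z\cdot\n u+u/2)(\Delta u+u^5)=0$. On
$\partial A_\e$, where $u=0$ and $\n u=u_\nu\nu$, we have
$X\cdot\nu=\frac12(z\cdot\nu)u_\nu^2$. Lemma \ref{l:geo}(c) and the bound
$|z|\leq3R$ in $B(a,2R)$ therefore give
\begin{align*}
X\cdot\nu&\geq\frac\e8\,u_\nu^2&&\mbox{on }\partial A_\e\cap B(a,2R),\\
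|X|&\leq c\,R\bigl(|\n u|^2+u^6+R^{-2}u^2\bigr)&&\mbox{in }A_\e\cap B(a,2R).
\end{align*}
Define $\eta=1$ for $|x-a|\leq jh$, $\eta=0$ for $|x-a|\geq(j+1)h$, and
$$
\eta(x)=\frac2h\int_{|x-a|}^{(j+1)h}\sin^2(\pi t/h)\,dt\qquad\mbox{for }x\in D_j .
$$
Then $\eta$ is nonnegative and $C^1$, equals $1$ on $B(a,R)$, vanishes outside
$B(a,2R)$, and satisfies $|\n\eta|=2\zeta^2/h$. The divergence theorem,
\eqref{e:cac} and $h\leq R$ yield
\begin{align*}
\frac\e8\int_{\partial A_\e\cap B(a,R)}u_\nu^2
&\leq\int_{\partial A_\e}\eta\,X\cdot\nu=\int_{A_\e}X\cdot\n\eta\\
&\leq\frac{cR}h\int_{A_\e}\zeta^2\bigl(|\n u|^2+u^6+R^{-2}u^2\bigr)
\leq\frac{cR}{h^3}\int_{D_j}u^2 .
\end{align*}
Since $R/h^3=N^3/R^2=72KN^3/\e$, this is the stated inequality.
\end{pf}

\begin{pfn}{Theorem \ref{t:11}}
Sum the inequality of Proposition \ref{p:poh} over the good indices. There are
at least $N/2$ of them and the shells are disjoint, so
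$$
\e^2\int_{\partial A_\e\cap B(a,R)}u_\nu^2\leq c\,N^2\int_{B(a,2R)}u^2
\qquad\mbox{for every }a\in S_1 .
$$
The integer $N$ does not depend on $a$. Integrating over $a\in S_1$ and using
\eqref{e:av} on both sides, we find
$$
\e^2\int_{\partial A_\e}u_\nu^2\leq c\,N^2\int_{A_\e}u^2 .
$$
Theorem \ref{t:31} now gives $\int_{A_\e}u^2\leq c\,\e N^2\int_{A_\e}u^2$. As
$u>0$, it follows that $c\,\e N^2\geq1$, and \eqref{e:N} shows that
$E\geq c_1\e^{-1/2}$.
\end{pfn}

\begin{rem}
{\rm The same proof bounds the Morse index $m$ of $u$, that is, the index of the
form $Q(w)=\int_{A_\e}(|\n w|^2-5u^4w^2)$ on $H_0^1(A_\e)$. We have $m\geq1$
because $Q(u)<0$. If $j$ is not good, then $Q(\zeta_ju)<0$; as the shells are
disjoint, there are at most $m$ such indices. Hence Lemma \ref{l:good} also holds
with $N=2m$ in place of \eqref{e:N}, and we conclude that
$m\geq c^{-1}\e^{-1/2}$. This recovers the Morse index theorem of \cite{BEOP} in
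dimension three, with a rate.}
\end{rem}

\section{Appendix}

\begin{pfn}{Lemma \ref{l:geo}}
Near each of its points, $S_1$ is a graph of slope at most $1$ over a disc of
fixed radius in the tangent plane, and finitely many such graphs cover $S_1$.
Consequently
\begin{align*}
\sigma(S_1\cap B(x,r))&\leq c\,r^2&&(x\in\R^3,\ r>0),\\
\sigma(S_1\cap B(b,r))&\geq c^{-1}r^2&&(b\in S_1,\ 0<r\leq1).
\end{align*}

(a) By \eqref{e:K} and $K\e\leq1/2$, the map $b\mapsto b+\e n_b$ from $S_1$ onto
$S_2$ multiplies distances by factors between $1/2$ and $2$. Thus
$S_2\cap B(x,r)$ is a $2$-Lipschitz image of a subset of $S_1$ of diameter at
most $4r$, and its area is also at most $c\,r^2$.

(b) If $x=b+tn_b$ with $0\leq t\leq\e\leq r/2$, then $B(x,r)$ contains
$B(b,r/2)$.

(c) Write $x=b+tn_b$ with $b\in S_1$. Either $t=0$ and $\nu(x)=-n_b$, or $t=\e$
and $\nu(x)=n_b$. Since $1-n_a\cdot n_b=\frac12|n_a-n_b|^2$, we have
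$$
(x-\bar a)\cdot n_b=\Bigl(t-\frac\e2\Bigr)+(b-a)\cdot n_b+\frac\e4|n_a-n_b|^2 .
$$
Moreover $|a-b|\leq2R+\e\leq3R$. In both cases, \eqref{e:K} and $K\e\leq1/2$ give
$(x-\bar a)\cdot\nu(x)\geq\e/2-2K|a-b|^2\geq\e/2-18KR^2=\e/4$.
\end{pfn}

\end{document}
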